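# A short proof of the Dao–Montaño bound for local cohomology of powers of ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a homogeneous ideal of $R=k[x_1,\dots,x_d]$. Dao and Montaño proved that the part of $H^i_{\mathfrak m}(R/I^n)$ in degrees at least $-\alpha n$ has length $O(n^d)$. We give a one-page proof. It uses the ascending chain condition, the long exact sequence, and the fact that a local cohomology module has a finitely generated graded dual. It needs no Gröbner deformation, no hyperplane sections, and no theorem on the regularity of powers.

## 1. Introduction

Let $k$ be any field, let $R=k[x_1,\dots,x_d]$ with $d\ge1$ and the standard grading, and let $\mathfrak m=(x_1,\dots,x_d)$. For a graded module $M$ write
$$M_{\ge u}=\bigoplus_{j\ge u}M_j,\qquad M_{\le u}=\bigoplus_{j\le u}M_j,\qquad M(-\delta)_j=M_{j-\delta}.$$
We write $\lambda$ for dimension over $k$, which for graded modules equals length. Throughout, $0\in\mathbb N$.

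The main theorem of Dao and Montaño, with which their abstract leads, is the following.

**Theorem 1** ([DM, Theorem C = Theorem 5.3]). *For every homogeneous ideal $I\subseteq R$, every $i\ge 0$ and every $\alpha\in\mathbb Z$,*
$$\limsup_{n\to\infty}\frac{\lambda\big(H^i_{\mathfrak m}(R/I^n)_{\ge-\alpha n}\big)}{n^d}<\infty .$$

### Previous proofs

The proof in [DM] extends the field and replaces $I^n$ by its generic initial ideal. It rests on four theorems:

- the linear bound on $\operatorname{reg} I^n$ of Cutkosky–Herzog–Trung [CHT] and Kodiyalam [K];
- the Bayer–Stillman theorem on the regularity of generic initial ideals [BS];
- Sbarra's semicontinuity theorem for local cohomology [S];
- Takayama's formula for the local cohomology of monomial ideals [T].

It ends with a count of multidegrees according to their negative support.

The shortest other route I know through the literature uses bounds of Hoa [H, Theorem 3.4] or Chardin–Ha–Hoa [CHH, §4]. For $1\le i\le d$ and $r=\operatorname{reg}R/J$, the latter give
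$$\lambda\big(H^i_{\mathfrak m}(R/J)_j\big)\le\binom{r-j-1}{i-1}\binom{r+d-i}{d-i}\qquad(j\le r-i).$$
Together with [CHT, K], this yields Theorem 1 by summation, the case $i=0$ being immediate. Hoa's proof again uses generic initial ideals. The proof in [CHH] is an induction along a filter-regular sequence of linear forms, which tracks the regularity of the saturated sections. Both routes need the theorem on the regularity of powers as a separate input.

### What is new

We prove the following inequality directly. It bounds the local cohomology of $R/I^n$ by the Hilbert function of $R/I^n$.

**Theorem 2.** *Let $I\subseteq R$ be generated by forms of degree at most $D$, and let $i\ge0$. There are $C,c\in\mathbb N$ such that, for all $n\ge1$ and all $u\in\mathbb Z$,*
$$\lambda\big(H^i_{\mathfrak m}(R/I^n)_{\ge-u}\big)\ \le\ C\,\lambda\big((R/I^n)_{\le u+2Dn+c}\big).$$

Theorem 1 follows by taking $u=\alpha n$, since $\lambda(R_{\le v})=\binom{v+d}{d}$ for $v\ge 0$ and $R_{\le v}=0$ for $v<0$.

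For one fixed cyclic module, an inequality of this kind is immediate from duality. Along a filtration, its left side is subadditive and its right side is additive. So it suffices to filter all the modules $R/I^n$ by shifts of finitely many cyclic modules.

Such filtrations are known. Huneke and Smirnov [HS] showed that the modules $R/I^n$ have prime filtrations using only finitely many primes; see also Hochster and Chen [HC]. The version we need is proved below by a colon-ideal argument of the kind familiar from proofs of generic freeness, as in [E, §14.2]. The new step is to compare the cohomology of each factor with that factor's own Hilbert function. We then never need to count the factors or know their dimensions.

Section 2 is the complete proof. The rest of the paper is not needed for it. Section 3 extends Theorem 1 to all finitely generated positively graded $k$-algebras and refines the exponent. The appendix gives a short independent proof of the monomial results [DM, Theorems A and B], and extends the second to ordinary powers. We do not treat the lower bounds [DM, Theorems D and E].

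## 2. Proof of Theorem 2

We quote one standard fact, graded local duality [BH, Theorem 3.6.19]. For a finitely generated graded $R$-module $M$, let $K^i(M)$ be the graded dual of $H^i_{\mathfrak m}(M)$, so that $K^i(M)_j=\operatorname{Hom}_k(H^i_{\mathfrak m}(M)_{-j},k)$. Then
$$K^i(M)\cong\operatorname{Ext}^{d-i}_R(M,R(-d)).$$
In this section we use only that $K^i(M)$ is finitely generated.

**Lemma 3.** *For each homogeneous ideal $J$ and each $i$, there are $C,c\in\mathbb N$ such that*
$$\lambda\big(H^i_{\mathfrak m}(R/J)_{\ge-u}\big)\le C\,\lambda\big((R/J)_{\le u+c}\big)\qquad\text{for all }u\in\mathbb Z.$$

*Proof.* The left side equals $\lambda(K_{\le u})$, where $K=K^i(R/J)$ is a finitely generated graded $R/J$-module. Choose homogeneous generators $g_1,\dots,g_C$ of $K$, and choose $c\ge0$ so that all have degree at least $-c$. Then $K_{\le u}\subseteq\sum_{\nu}(R/J)_{\le u+c}\,g_\nu$. ∎

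Write $I=(f_1,\dots,f_s)$ with $s\ge1$, $f_l\in R_{e_l}$ and $0\le e_l\le D$. For $a\in\mathbb N^s$ put
$$f^a=\prod_l f_l^{a_l},\qquad |a|=\sum_l a_l,\qquad \delta_a=\sum_l a_le_l\le D|a|.$$

**Lemma 4.** *There are homogeneous ideals $J_a$ $(a\in\mathbb N^s)$, only finitely many of them distinct, such that each $R/I^n$ has a finite filtration by graded submodules with factors*
$$N_a=(R/J_a)(-\delta_a),\qquad |a|<n.$$

*Proof.* Fix a total order on $\mathbb N^s$ that is invariant under translation and satisfies $a<b$ whenever $|a|<|b|$. The degree-lexicographic order is an example. Define
$$L_a=(f^b: b\ge a),\qquad L_a^+=(f^b:b>a),\qquad J_a=\{g\in R: gf^a\in L_a^+\}.$$
The module $L_a/L_a^+$ is generated by the class of $f^a$, whose annihilator is $J_a$. Hence $L_a/L_a^+\cong N_a$.

If $a'$ is the successor of $a$, then $L_a^+=L_{a'}$. Also $L_0=R$, and $L_a=I^n$ when $a$ is the least vector with $|a|=n$. So the ideals $L_a$ form a descending chain from $R$ to $I^n$ with the stated factors.

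For $b\in\mathbb N^s$, translation invariance gives $f^bL_a^+\subseteq L_{a+b}^+$. Therefore
$$J_a\subseteq J_{a+b}.$$
Suppose there were an infinite sequence of vectors $a$ with pairwise distinct ideals $J_a$. Every infinite sequence in $\mathbb N$ has an infinite nondecreasing subsequence. Applying this to each coordinate in turn, we may assume that our sequence is nondecreasing in every coordinate. Its ideals then form an infinite strictly ascending chain, which is impossible because $R$ is Noetherian. ∎

*Proof of Theorem 2.* There are only finitely many ideals $J_a$, so one pair $C,c$ satisfies Lemma 3 for all of them. Then
$$
\begin{aligned}
\lambda\big(H^i_{\mathfrak m}(R/I^n)_{\ge-u}\big)
&\le\sum_{|a|<n}\lambda\big(H^i_{\mathfrak m}(R/J_a)_{\ge-u-\delta_a}\big)
&&\text{(Lemma 4, long exact sequence)}\\
&\le C\sum_{|a|<n}\lambda\big((R/J_a)_{\le u+\delta_a+c}\big)
&&\text{(Lemma 3)}\\
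&= C\sum_{|a|<n}\lambda\big((N_a)_{\le u+2\delta_a+c}\big)
&&\text{(definition of }N_a)\\
&\le C\sum_{|a|<n}\lambda\big((N_a)_{\le u+2Dn+c}\big)
&&(\delta_a\le Dn)\\
&= C\,\lambda\big((R/I^n)_{\le u+2Dn+c}\big)
&&\text{(Lemma 4, additivity of }\lambda).
\end{aligned}
$$
This proves Theorem 2, and with it Theorem 1. ∎

## 3. Further consequences of the proof

**Other graded rings.** Let $A$ be any finitely generated $\mathbb N$-graded $k$-algebra with $A_0=k$, and let $\mathfrak m=A_{\ge1}$. Lemma 4 uses only that the ring is Noetherian. Lemma 3 holds over $A$ by local duality over a positively weighted polynomial ring mapping onto $A$. Finally, $\lambda(A_{\le v})=O(v^{\dim A})$. So Theorems 1 and 2 hold for $A$, with $d=\dim A$ and the same proof.

**Regularity.** Taking $u=-c-1$ in Lemma 3 shows that each $H^i_{\mathfrak m}(R/J_a)$ vanishes above degree $c$. By Lemma 4, $H^i_{\mathfrak m}(R/I^n)$ vanishes above degree $D(n-1)+c$. Thus the linear upper bound on $\operatorname{reg}R/I^n$, which the earlier proofs take as input, follows from the two lemmas.

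**A sharper exponent.** For a proper homogeneous ideal $I\subset R$, let $\ell=\dim\bigoplus_{m\ge0}I^m/\mathfrak mI^m$ be its analytic spread.

**Proposition 5.** *For every $i\ge0$ and $\alpha\in\mathbb Z$,*
$$\lambda\big(H^i_{\mathfrak m}(R/I^n)_{\ge-\alpha n}\big)=O\big(n^{\min\{d,\ \ell+i\}}\big).$$

*Proof.* In Lemma 4, order the vectors first by increasing $|a|$, then by decreasing $\delta_a$, and then lexicographically. We claim that the elements $f^a$ with $|a|=m$ and $N_a\neq0$ are linearly independent in $I^m/\mathfrak mI^m$.

If not, there is a nontrivial relation among those of a single degree $\delta$. Let $a$ be the least index occurring in it. The space $(\mathfrak mI^m)_\delta$ lies in the ideal generated by the $f^b$ with $|b|=m$ and $\delta_b<\delta$, and all these $b$ satisfy $b>a$. Hence $f^a\in L_a^+$, so $N_a=0$. This contradiction proves the claim.

The filtration of $R/I^n$ therefore has at most $\sum_{m<n}\lambda(I^m/\mathfrak mI^m)=O(n^\ell)$ nonzero factors.

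The module $\operatorname{Ext}_R^{d-i}(R/J_a,R)$ vanishes at primes of height less than $d-i$, so $\dim K^i(R/J_a)\le i$. Since there are finitely many $J_a$, each factor contributes at most
$$\lambda\big(K^i(R/J_a)_{\le(|\alpha|+D)n}\big)=O(n^i),$$
uniformly in $a$. This gives the bound $O(n^{\ell+i})$, and Theorem 1 gives $O(n^d)$. ∎

In particular, the limsup in Theorem 1 is zero unless $\ell\ge d-i$. Compare [DM, Proposition 2.4], which obtains this restriction for the untruncated length under a Serre condition on the Rees algebra.

## Appendix. Monomial ideals

A sequence of ideals $(I_n)_{n\ge0}$ is a *Noetherian graded family* if $I_0=R$, $I_mI_n\subseteq I_{m+n}$, and $\bigoplus I_nt^n$ is a finitely generated $R$-algebra. The powers of a monomial ideal form such a family, and so do their integral closures.

**Theorem 6.** *Let $(I_n)$ be a Noetherian graded family of monomial ideals. Suppose that $h(n)=\lambda(H^i_{\mathfrak m}(R/I_n))$ is finite for $n\ge n_0$.*

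1. *The series $\sum_{n\ge n_0}h(n)z^n$ is rational, with denominator a product of factors $1-z^b$. For large $n$, $h(n)$ is a quasi-polynomial of degree at most $d$.*
2. *If $I_1\ne0$, then $\lim_{n\to\infty} h(n)/n^d$ exists and is rational.*

Part 1 is [DM, Theorem 3.8], the general form of their Theorem A, and is proved there with Presburger arithmetic. Part 2 is proved in [DM] for integral closures of powers (Theorem B) and for powers of locally normal ideals. For ordinary powers and $i=0$ it is due to Herzog, Puthenpurakal and Verma [HPV]. Here it covers the ordinary powers of every monomial ideal and every $i$, the zero ideal being trivial.

We use two textbook facts [BH, §§4.4 and 6.1].

- **Gordan's lemma.** The solutions in $\mathbb N^p$ of a homogeneous system of integer linear equations form a finitely generated monoid. It follows that the intersection of two finitely generated submonoids of $\mathbb N^{d+1}$ is finitely generated, since it is a linear image of such a solution monoid.
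- **Hilbert–Serre.** A finitely generated $\mathbb N$-graded $k$-algebra with degree-zero part $k$ has a rational Hilbert series with denominator a product of factors $1-z^b$. Its Hilbert function is eventually a quasi-polynomial with rational coefficients.

The first step below is the observation underlying Takayama's formula [T].

*Proof.* Let the monomials $x^{v_l}t^{m_l}$, with $m_l\ge1$, generate $\bigoplus I_nt^n$ over $R$. Let $B\ge1$ be an integer bounding all coordinates of all $v_l$. Then $I_n$ is generated by monomials whose exponents are at most $Bn$. For $F\subseteq\{1,\dots,d\}$ put $x_F=\prod_{r\in F}x_r$.

*Step 1: restriction to a box.* In multidegree $a\in\mathbb Z^d$, the Čech complex of $R/I_n$ has one basis vector for each $F$ such that
$$x^a\in R_{x_F}\setminus I_nR_{x_F}.$$
Its differentials are given by the usual signs. So $h(a,n)=\dim_kH^i_{\mathfrak m}(R/I_n)_a$ depends only on this collection of sets $F$.

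The collection does not change if we decrease a negative coordinate of $a$, or increase a coordinate that exceeds $Bn$. For $n\ge n_0$, finiteness of $h(n)$ therefore forces $h(a,n)=0$ unless $(a,n)$ lies in the finitely generated monoid
$$Q=\{(a,n)\in\mathbb N^{d+1}: a_r\le Bn\text{ for all }r\}.$$

*Step 2: reduction to Hilbert functions.* Put
$$\Gamma_F=\{(a,n)\in\mathbb N^{d+1}:x^a\in I_nR_{x_F}\}.$$
This monoid is generated by the first $d$ unit vectors and by the vectors $(v_l,m_l)$ with their $F$-coordinates set to zero.

By Step 1, on $Q$ the integer $h(a,n)$ is a function of the indicators $\mathbf 1_{\Gamma_F}(a,n)$. Every integer-valued function of finitely many $\{0,1\}$-variables is a polynomial with integer coefficients, and a product of indicators is the indicator of an intersection. Hence there are integers $\gamma_\Lambda$ such that, for $n\ge n_0$,
$$h(n)=\sum_\Lambda\gamma_\Lambda\,q_\Lambda(n),\qquad q_\Lambda(n)=\#\{a:(a,n)\in\Lambda\}.$$
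Here $\Lambda$ runs over the finitely many intersections of $Q$ with some, possibly none, of the $\Gamma_F$.

Each $\Lambda$ is finitely generated by Gordan's lemma. The function $q_\Lambda$ is the Hilbert function of $k[\Lambda]$ graded by $n$, and $q_\Lambda(n)\le(Bn+1)^d$. Hilbert–Serre now gives part 1.

*Step 3: the limit.* If $I_1\neq0$, then $m_l=1$ for some $l$, and $(v_l,1)$ lies in every $\Lambda$. Translation by this vector shows that $q_\Lambda(n)\le q_\Lambda(n+1)$. Write
$$q_\Lambda(n)=\rho(n)n^d+O(n^{d-1}),$$
with $\rho$ periodic and rational-valued. Letting $n\to\infty$ in each residue class gives $\rho(n)\le\rho(n+1)$ for all $n$. Since $\rho$ is periodic, it is constant. This proves part 2. ∎
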